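\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\fl}[1]{\lfloor #1/2 \rfloor}
\newcommand{\ce}[1]{\lceil #1/2 \rceil}
\newcommand{\nf}{\widetilde{\varphi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A direct evaluation of Waldspurger's period integral for newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

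\begin{abstract}
We give a short proof of the formula of Hu, Shu and Yin for the period of a supercuspidal newform over a ramified torus. The Atkin--Lehner element lies in the torus, so it is enough to integrate over the units. There the expansion in minimal vectors has no cross terms, and orthogonality of characters evaluates what is left. The proof does not use multiplicity one, the Tunnell--Saito theorem, the Kirillov model, or any earlier computation of a period.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local factor in Waldspurger's formula at a place where the representation, the torus and the character may all be ramified.

Let $F$ be a $p$-adic field with $p$ odd, with valuation $v$, uniformizer $\varpi$ and residue field of order $q$. Let $E=F(\sqrt D)$ with $v(D)=1$, and regard $E$ as a subalgebra of $M_2(F)$ through
\begin{equation}\label{eq:embedding}
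\sqrt D=\mat{0}{1}{D}{0}.
\end{equation}
For a vector $\varphi$ in a unitary representation $\pi$ of $\GL_2(F)$ with trivial central character, and a character $\chi$ of $F^\times\backslash E^\times$, put
\[
I(\varphi,\chi)=\int_{F^\times\backslash E^\times}\pair{\pi(t)\varphi,\varphi}\,\chi(t)\,dt,
\]
where the Haar measure has total mass $2$. Exact values of such integrals are the local input to explicit Gross--Zagier and Waldspurger formulae; see \cite{CST}.

\subsection{A short history of the problem}
Gross and Prasad \cite{GP} found vectors with nonzero period when $\pi$ and $\chi$ are not both ramified. File, Martin and Pitale \cite{FMP} treated characters that are highly ramified compared with $\pi$, and Hu \cite{Hu} treated the opposite extreme. For supercuspidal $\pi$, Hu and Nelson \cite{HN} computed the periods of minimal vectors, a class of vectors studied earlier in \cite{HNS}. From their result Hu, Shu and Yin \cite{HSY} deduced the formula for newforms stated below. More recently, periods of newforms over an unramified torus were computed in the Kirillov model in \cite[\S 7]{BHKO}.

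The only earlier proof of the formula that we know is the one in \cite{HSY}. It expands the newform in minimal vectors by means of the Kirillov model. It takes the diagonal terms, and their relation to the root number, from the appendices of \cite{HN}. It then finds the absolute value of the off-diagonal terms from multiplicity one, and their phase by determining their support.

\subsection{Main result}
For a character $\mu$ of $E^\times$, let $c(\mu)$ be its conductor exponent and let $\bar\mu(z)=\mu(\bar z)$ be its Galois conjugate. Let $\theta$ be a character of $F^\times\backslash E^\times$ with $c(\theta)=2n>0$, and let $\pi$ be the supercuspidal representation attached to $\theta$ by compact induction. Let $\varphi_{new}\in\pi$ be a newform of norm $1$, and set
\[
\nf=\pi\left(\mat{\varpi^n}{0}{0}{1}\right)\varphi_{new}.
\]
The period of $\nf$ is the same for $\chi$ and $\bar\chi$ (see the proof of Corollary \ref{cor:reduction}). As in \cite[\S 2.4]{HSY}, we label these two characters so that
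\begin{equation}\label{eq:label}
c(\theta\bar\chi)\le c(\theta\chi).
\end{equation}

\begin{thm}\label{thm:main}
Suppose that $0<c(\theta\bar\chi)=2l\le 2n$. If $n-l$ is even and $\epsilon(\pi_E\times\chi)=1$, then
\[
I(\nf,\chi)=\frac{1}{(q-1)q^{\ce{n}-1}}\,\frac{1}{q^{\fl{l}}}\,\bigl(1+\theta\chi(\sqrt D)\bigr)^2 .
\]
This is either $0$ or $\frac{4q^{3/2}}{q-1}\,C(\pi\times\pi_\chi)^{-1/4}$. If $n-l$ is odd or $\epsilon(\pi_E\times\chi)=-1$, then $I(\nf,\chi)=0$.
\end{thm}

Here $\pi_E$ is the base change of $\pi$, $\pi_\chi$ is the automorphic induction of $\chi$, and $C$ is the Rankin--Selberg conductor. The first two assertions are \cite[Proposition 1.2]{HSY}; the third comes out of the same argument.

The idea is to split the torus before expanding the newform. The element $\sqrt D$ acts on $\nf$ as the Atkin--Lehner involution, so the period is $1+\theta\chi(\sqrt D)$ times an integral over units. On the units, the off-diagonal matrix coefficients vanish identically. Each diagonal term is the integral of a character, and it is evaluated by comparing two conductors (Lemma \ref{lem:diagonal}).

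\begin{remark}
\begin{enumerate}
\item We quote only standard facts, all stated in Section \ref{sec:prelim}: the construction of $\pi$, its Langlands parameter, the uniqueness of the newform, and the root number of a character of even conductor.
\item Several ideas come from earlier work, although we prove what we need. The expansion of the newform is from \cite{HSY}. The use of a minimal vector's coefficient as a character on its support, and the quadratic congruence that results, are from \cite{HN}. Newforms are described in the compactly induced model in \cite{GK} and \cite[\S 2]{KM}, and the latter also computes the Atkin--Lehner sign. Factors of the form $1\pm(\text{sign})$ are familiar for ramified tori, for example from \cite{CH}. Lemma \ref{lem:epsilon} is a root number computation of the kind made in \cite{Tun}.
\item In \cite{HSY}, $\theta$ is a character of a field $L\simeq E$ with its own embedding in $M_2(F)$. All embeddings are conjugate, so $\pi$ does not depend on that choice, and we identify $L$ with $E$.
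\end{enumerate}
\end{remark}

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The torus and its characters}
Let $\CO,\fp$ and $\CO_E,\fp_E$ be the rings of integers and maximal ideals of $F$ and $E$. Fix a character $\psi$ of $F$ that is trivial on $\CO$ but not on $\fp^{-1}$. Write
\[
\delta=\sqrt D,\qquad t_b=1+b\delta\quad(b\in\CO),\qquad a(x)=\mat{x}{0}{0}{1},\qquad \sigma=\mat{1}{0}{0}{-1}.
\]
The elements $t_b$ represent $\CO^\times\backslash\CO_E^\times$, and together with the elements $t_b\delta$ they represent $F^\times\backslash E^\times$. Multiplication by $t_{b'}$ acts on the parameter by the isometry $b\mapsto (b+b')/(1+bb'D)$. So on each of the two cosets, $dt$ is the additive measure $db$ that gives $\CO$ volume $1$.

Let $\mu$ be a character of $F^\times\backslash E^\times$, so that $\bar\mu=\mu^{-1}$. Suppose that $c(\mu)=2r>0$. Then $z\mapsto\mu(1+z)$ is an additive character of $\fp_E^r=\fp^{\ce r}\oplus\fp^{\fl r}\delta$, trivial on the first summand. Hence there is $\alpha_\mu\in F$ such that
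\begin{equation}\label{eq:linear}
\mu(1+u+b\delta)=\psi(\alpha_\mu b)\qquad (u\in\fp^{\ce r},\ b\in\fp^{\fl r}),
\end{equation}
and any such $\alpha_\mu$ has valuation $-r$.

From now on $\theta$ and $\chi$ are as in Theorem \ref{thm:main}, with no condition on the parity or the root number. The product of $\theta\chi$ and $\theta\bar\chi$ is $\theta^2$, and $c(\theta^2)=2n$ because $p$ is odd. With \eqref{eq:label} and $l\le n$, this gives $c(\theta\chi)=2n$. Put $\alpha=\alpha_\theta$ and $\beta=\alpha_{\theta\bar\chi}$. We may then take $\alpha_{\theta\chi}$ to be $\beta'=2\alpha-\beta$, and we have
\[
v(\alpha)=v(\beta')=-n,\qquad v(\beta)=-l.
\]
Finally set
\begin{equation}\label{eq:Delta}
h_0=1-\beta/\alpha\in\CO,\qquad \Delta=h_0^2-1=-\beta\beta'/\alpha^2,\qquad\text{so that}\quad v(\Delta)=n-l.
\end{equation}

\subsection{Compact induction}
We have $M_2(F)=E\oplus E\sigma$, and $\sigma z=\bar z\sigma$ for $z\in E$. As $p$ is odd,
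\[
\fA:=\mat{\CO}{\CO}{\fp}{\CO}=\CO_E\oplus\CO_E\sigma .
\]
By definition \cite[\S 19]{BH}, $\pi$ is compactly induced from the character $\Lambda$ of $J=E^\times(1+\delta^n\fA)$ given by
\[
\Lambda(z(1+Y))=\theta(z)\,\psi\bigl(\Tr(\alpha(2\delta)^{-1}Y)\bigr)\qquad (z\in E^\times,\ Y\in\delta^n\fA).
\]
The matrices in $E\sigma$ have trace zero, so this definition can be rewritten as
\begin{equation}\label{eq:J}
J=\{z+w\sigma:\ z\in E^\times,\ w\in z\fp_E^n\},\qquad \Lambda(z+w\sigma)=\theta(z).
\end{equation}
Let $\varphi_0\in\pi$ be $\Lambda$ extended by zero. This is the minimal vector, and we normalize the inner product so that it has norm $1$. The group $J$ acts on $\varphi_0$ by $\Lambda$, and $\pi(g)\varphi_0$ is supported on $Jg^{-1}$. Therefore
\begin{equation}\label{eq:coefficient}
\pair{\pi(g)\varphi_0,\varphi_0}=\begin{cases}\Lambda(g),& g\in J,\\ 0,& g\notin J.\end{cases}
\end{equation}

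The conductor exponent of $\pi$ is $2n+1$. By \cite{Cas}, the vectors fixed by $K_0(\fp^{2n+1})$ form the line spanned by $\varphi_{new}$. Thus, up to a scalar of absolute value $1$, $\nf$ is the only unit vector fixed by
\[
K=a(\varpi^n)K_0(\fp^{2n+1})a(\varpi^{-n})=\mat{\CO^\times}{\fp^n}{\fp^{n+1}}{\CO^\times}.
\]

\subsection{The Langlands parameter and the root number}\label{sec:root}
Let $\eta$ be the quadratic character of $F^\times$ attached to $E$. The Langlands parameter of $\pi$ is $\Ind_{E/F}\Theta$, where $\Theta$ agrees with $\theta$ on $1+\fp_E$ and with $\eta$ on $F^\times$ \cite[\S 34]{BH}. We need nothing else about $\Theta$.

Root numbers are taken at $s=1/2$ with respect to $\psi_E=\psi\circ\Tr_{E/F}$. We use the Lamprecht--Tate formula (\cite[\S 1]{Tate}, \cite[\S 23.6]{BH}): if $\mu$ is a unitary character of $E^\times$ with $c(\mu)=2r>0$, and $\mu(1+z)=\psi_E(\gamma z)$ for all $z\in\fp_E^r$, then
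\begin{equation}\label{eq:LT}
\epsilon(\mu)=\mu(\gamma)^{-1}\psi_E(\gamma).
\end{equation}

\begin{lem}\label{lem:epsilon}
We have $\epsilon(\pi_E\times\chi)=\eta(\Delta)$. Consequently, $\Delta$ is a square in $F$ if and only if $n-l$ is even and $\epsilon(\pi_E\times\chi)=1$.
\end{lem}

\begin{proof}
Since $\psi_E$ is Galois invariant, $\epsilon(\pi_E\times\chi)=\epsilon(\Theta\chi)\epsilon(\bar\Theta\chi)=\epsilon(\Theta\chi)\epsilon(\Theta\bar\chi)$. By \eqref{eq:linear}, we can apply \eqref{eq:LT} to $\Theta\chi$ with $\gamma=\beta'/(2\delta)$, and to $\Theta\bar\chi$ with $\gamma=\beta/(2\delta)$. Both elements have trace zero, so
\[
\epsilon(\pi_E\times\chi)=\Theta\Bigl(\frac{\beta\beta'}{4D}\Bigr)^{-1}\chi\Bigl(\frac{\beta}{\beta'}\Bigr)=\eta\Bigl(\frac{\beta\beta'}{4D}\Bigr)=\eta(\Delta).
\]
The last equality holds because $-D$ is a norm. For the second assertion, note that $v(\Delta)=n-l$ and that the kernel of $\eta$ on $\CO^\times$ is the group of squares.
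\end{proof}

\section{The period integral of the newform}

\subsection{Reduction to the units}
Let $X=(\CO/\fp^{\ce n})^\times$, a group of order $N=(q-1)q^{\ce n-1}$. For $x\in\CO^\times$ put
\[
\varphi_x=\pi(a(x))\varphi_0,\qquad h=\frac{x+x^{-1}}{2},\qquad s=\frac{x-x^{-1}}{2},\qquad B_x=\{b\in\CO:\ bs\in\fp^{\fl n}\}.
\]
If $x\in1+\fp^{\ce n}$, then $a(x)=\frac{x+1}{2}+\frac{x-1}{2}\sigma$ lies in $\ker\Lambda$ by \eqref{eq:J}. So $\varphi_x$ depends only on the class of $x$ in $X$.

\begin{lem}\label{lem:units}
Let $b\in\CO$. If $x\ne x'$ in $X$, then $\pair{\pi(t_b)\varphi_x,\varphi_{x'}}=0$. Moreover $\pair{\pi(t_b)\varphi_x,\varphi_x}$ equals $\theta(t_{bh})$ if $b\in B_x$, and $0$ otherwise.
\end{lem}

\begin{proof}
Apply \eqref{eq:coefficient} to
\[
g=a(x')^{-1}t_b\,a(x)=\mat{x/x'}{b/x'}{bDx}{1}=z+w\sigma,\qquad z,w\in\CO_E.
\]
If $g\in J$, then $w\in\fp_E^n$, and so $x/x'-1=\Tr_{E/F}(w)\in\fp^{\ce n}$. This proves the first assertion. If $x'=x$, then $z=t_{bh}$ and $w=bs\delta$, and the second assertion follows from \eqref{eq:J}.
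\end{proof}

\begin{coro}\label{cor:reduction}
We have
\[
I(\nf,\chi)=\frac{1+\theta\chi(\delta)}{N}\sum_{x\in X}P(x),\qquad\text{where}\quad P(x)=\int_{B_x}\theta(t_{bh})\,\bar\chi(t_b)\,db.
\]
\end{coro}

\begin{proof}
By Lemma \ref{lem:units} with $b=0$, the vector $N^{-1/2}\sum_{x\in X}\varphi_x$ has norm $1$. It is fixed by the diagonal matrices with unit entries. It is also fixed by $1+\varpi^n\fA$, since this group lies in $\ker\Lambda$ and is normalized by each $a(x)$. These two groups generate $K$, so we may take
\[
\nf=N^{-1/2}\sum_{x\in X}\varphi_x .
\]
The identity $\delta\,a(x)=x\,a(x^{-1})\,\delta$ gives $\pi(\delta)\varphi_x=\theta(\delta)\varphi_{x^{-1}}$, and hence $\pi(\delta)\nf=\theta(\delta)\nf$. Also $\sigma\in K$ and $\sigma t\sigma^{-1}=\bar t$, so $I(\nf,\chi)=I(\nf,\bar\chi)$. Integrating over the two cosets $\{t_b\}$ and $\{t_b\delta\}$, and using $\bar\chi(\delta)=\chi(\delta)$, we get
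\[
I(\nf,\chi)=\bigl(1+\theta\chi(\delta)\bigr)\int_\CO\pair{\pi(t_b)\nf,\nf}\,\bar\chi(t_b)\,db .
\]
Now expand $\nf$ and apply Lemma \ref{lem:units}.
\end{proof}

\subsection{The integral over the units}

\begin{lem}\label{lem:diagonal}
Put $y=\alpha(h-1)$. Then $P(x)=q^{-\fl l}$ if $v(y+\beta)\ge-\fl l$, and $P(x)=0$ otherwise.
\end{lem}

\begin{proof}
The integrand is the character $t\mapsto\Lambda(a(x)^{-1}t\,a(x))\bar\chi(t)$ of the group $\CO^\times\backslash(\CO_E^\times\cap a(x)Ja(x)^{-1})$, which $B_x$ parametrizes. So $P(x)=0$ unless the integrand is identically $1$.

Suppose first that $h\equiv-1 \pmod{\fp}$. Then $y+\beta=\alpha(h+1)-\beta'$ has valuation $-n<-\fl l$. On $\fp^{n-1}\subset B_x$ the integrand is $\psi(b(y+\beta))$ by \eqref{eq:linear}. This is nontrivial, so $P(x)=0$, as claimed.

Now suppose that $h+1$ is a unit, and note that $h-1=s^2/(h+1)$. For $b\in B_x$ it follows that $b(h-1)\in\fp^{\fl n}$ and
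\[
t_b\,t_{b(h-1)}-t_{bh}=b^2(h-1)D\in\fp^{2\fl n+1}\subset\fp_E^{2n}.
\]
Hence $\theta(t_{bh})=\theta(t_b)\psi(by)$ by \eqref{eq:linear}. Put $j=-v(y)=n-2v(s)$, with $j=-\infty$ if $s=0$. Then
\begin{equation}\label{eq:key}
P(x)=\int_{B_x}\theta\bar\chi(t_b)\,\psi(by)\,db,\qquad B_x=\{b\in\CO:\ v(b)\ge\fl j\}.
\end{equation}
If $j\ne l$, exactly one of the two factors $\theta\bar\chi(t_b)$ and $\psi(by)$ is identically $1$ on $\fp^{\max(j,l)-1}\subset B_x$. So $P(x)=0$, and also $v(y+\beta)=-\max(j,l)<-\fl l$. If $j=l$, then $B_x=\fp^{\fl l}$, where the integrand is $\psi(b(y+\beta))$ by \eqref{eq:linear}. The claim follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:Delta}, $y+\beta=\alpha(h-h_0)$ and $2x(h-h_0)=(x-h_0)^2-\Delta$. So the condition in Lemma \ref{lem:diagonal} is
\begin{equation}\label{eq:congruence}
(x-h_0)^2\equiv\Delta\pmod{\fp^{\,n-\fl l}}.
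\end{equation}
Since $v(\Delta)=n-l<n-\fl l$, a solution satisfies $(x-h_0)^2\in\Delta(1+\fp)$, which forces $\Delta$ to be a square. By Lemma \ref{lem:epsilon} and Corollary \ref{cor:reduction}, $I(\nf,\chi)=0$ unless $n-l$ is even and $\epsilon(\pi_E\times\chi)=1$.

Assume that both conditions hold. Then $x_\pm=h_0\pm\sqrt\Delta$ lie in $\CO$ and have product $1$, so they are units. Put $m=v(x_+-x_-)=(n-l)/2$. As $m<\ce n$, the classes of $x_+$ and $x_-$ in $X$ are distinct. The congruence \eqref{eq:congruence} reads
\[
v(x-x_+)+v(x-x_-)\ge m+\ce n .
\]
The smaller of the two valuations is at most $m$, and it equals $m$ if the larger exceeds $m$. So the solutions are exactly the two classes $x_\pm\in X$. By Corollary \ref{cor:reduction},
\[
I(\nf,\chi)=\frac{2\,(1+\theta\chi(\delta))}{N q^{\fl l}}=\frac{(1+\theta\chi(\delta))^2}{Nq^{\fl l}},
\]
where we used $\theta\chi(\delta)^2=\theta\chi(D)=1$. This is the stated formula.

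Its nonzero value is $\frac{4q}{q-1}q^{-(n+l)/2}$. The parameter of $\pi\times\pi_\chi$ is $\Ind_{E/F}(\Theta\chi)\oplus\Ind_{E/F}(\Theta\bar\chi)$, and the two summands have conductor exponents $2n+1$ and $2l+1$. Thus $C(\pi\times\pi_\chi)^{1/4}=q^{(n+l+1)/2}$, which gives the remaining assertion.
\end{proof}

\section{Two special cases}

Neither case below is needed for the proof of Theorem \ref{thm:main}.

\subsection{The case $c(\theta\bar\chi)=0$}
The argument up to \eqref{eq:key} applies with $l=0$ and $\beta=0$. It gives $P(x)=0$ for $x\equiv-1\pmod\fp$. For other $x$ the integrand in \eqref{eq:key} is $\psi(by)$, so $P(x)$ is $1$ if $j\le0$ and $0$ if $j>0$. The condition $j\le 0$ means that $x=1$ in $X$. Hence
\[
I(\nf,\chi)=\frac{1+\theta\chi(\sqrt D)}{(q-1)q^{\ce n-1}},
\]
in agreement with \cite[\S\S 2.4, 3.1]{HSY}.

\subsection{Representations of conductor $\fp^3$}
If $n=1$, then $X=\mathbb F_q^\times$ and $B_x=\CO$. On the units, the matrix coefficient of the newform is a Kloosterman sum:
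\[
\pair{\pi(t_b)\nf,\nf}=\frac1{q-1}\sum_{x\in\mathbb F_q^\times}\psi\Bigl(\alpha b\,\frac{x+x^{-1}}2\Bigr).
\]
Here $\bar\chi(t_b)=\psi(-\alpha h_0b)$, so integration over $b$ counts the solutions of $x+x^{-1}=2h_0$ in $\mathbb F_q^\times$. For $l=1$ their number is $1+\eta(\Delta)=1+\epsilon(\pi_E\times\chi)$. Lemma \ref{lem:diagonal} is the extension of this count to every $n$.

\end{document}
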